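\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\al}{\alpha}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema*}{Theorem A}
\newtheorem*{theoremb*}{Theorem B}

\begin{document}

\title[A short proof of compactness for bilinear commutators]
{A short proof of compactness for commutators of bilinear fractional integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The joint compactness of commutators of bilinear fractional integrals with $CMO$ functions, due to B\'enyi, Dami\'an, Moen and Torres, is deduced from one elementary integral inequality. No compactness criterion, earlier commutator bound or regularity of the kernel is needed. The same inequality gives separate compactness for the fractional analogues of the bilinear Hilbert transform, for which joint compactness is shown to fail.
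\end{abstract}

\maketitle

\section{Introduction}

A commutator is often compact even though neither of its factors is. The model example is the commutator of a Calder\'on-Zygmund operator with multiplication by a function $b$. Coifman, Rochberg and Weiss \cite{CRW} proved that it is bounded when $b$ has bounded mean oscillation, and Uchiyama \cite{U} proved that it is compact when this oscillation vanishes in a suitable sense. B\'enyi and Torres \cite{BT} carried Uchiyama's theorem over to bilinear singular integrals, and B\'enyi, Dami\'an, Moen and Torres \cite{BDMT} to bilinear fractional integrals. The last of these results is our subject.

A bilinear operator $T$ has two \emph{commutators} with a function $b$, namely
\begin{align*}
[T,b]_1(f,g)&=T(bf,g)-bT(f,g),\\
[T,b]_2(f,g)&=T(f,bg)-bT(f,g).
\end{align*}
A bilinear map $T:X\times Y\to Z$ between Banach spaces is \emph{(jointly) compact} if it sends the product of the unit balls to a totally bounded set. It is \emph{separately compact} if all the linear maps $T(x,\cdot)$ and $T(\cdot,y)$ are compact. Both properties pass to limits in the norm $\|T\|=\sup_{\|x\|,\|y\|\le1}\|T(x,y)\|$, since a set that lies in arbitrarily small neighborhoods of totally bounded sets is totally bounded.

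Functions are complex valued, and cubes $Q\subset\rn$ have sides parallel to the axes. We write $b_Q$ for the mean of $b$ over $Q$. The space $BMO$ is defined by the seminorm $\|b\|_{BMO}=\sup_Q|Q|^{-1}\int_Q|b-b_Q|$, and $CMO$ is the closure of $C_c^\infty(\rn)$ in it. The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on the dimensions, the exponents and the constant in the size bound \eqref{size} below.

From harmonic analysis we need only two classical results: the Hardy-Littlewood maximal theorem (see \cite[Chapter I]{S}) and the John-Nirenberg inequality \cite{JN}.

\begin{theorema*}
Let $1\le u<p\le\infty$ and $M_uf(x)=\sup_{Q\ni x}\big(|Q|^{-1}\int_Q|f|^u\big)^{1/u}$. Then $\|M_uf\|_{L^p}\lesssim\|f\|_{L^p}$.
\end{theorema*}

\begin{theoremb*}
Let $1\le v<\infty$. Then $\sup_Q\big(|Q|^{-1}\int_Q|b-b_Q|^v\big)^{1/v}\lesssim\|b\|_{BMO}$.
\end{theoremb*}

Our main purpose is a short proof of \cite[Theorem 2.1]{BDMT}, for all of its exponents and without its smoothness hypothesis. This is Theorem~\ref{main1}. The idea is to replace the factor $b(y)-b(x)$ in the kernel of the commutator by an arbitrary function $a$, and to bound the resulting operator by the averages of a power of $|a|$. This single bound controls both the approximation of $b$ and the truncation of the kernel. We then use it to recover the separate compactness theorem of \cite{BDMT} (Theorem~\ref{main2}), and we answer the question on joint compactness raised there (Proposition~\ref{notjoint}).

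\section{Joint compactness for commutators of the operators $T_\al$}

Let $0<\al<2n$, and let $K_\al$ be a measurable function on $\R^{3n}$ such that
\begin{equation}\label{size}
|K_\al(x,y,z)|\lesssim\frac{1}{(|x-y|+|x-z|)^{2n-\al}}.
\end{equation}
For any kernel $L$ on $\R^{3n}$ we write
$$U_L(f,g)(x)=\int_{\R^{2n}}L(x,y,z)f(y)g(z)\,dy\,dz,$$
and we set $T_\al=U_{K_\al}$. The commutators of $T_\al$ are defined first on bounded functions with compact support, and then by continuity.

Their boundedness for $b\in BMO$ is due to Chen and Xue \cite{CX} and Lian and Wu \cite{LW}, following Chanillo \cite{Ch} in the linear case. The compactness proof in \cite{BDMT} starts from that theorem and verifies the Fr\'echet-Kolmogorov-Riesz criterion, by a tail estimate and a four-term splitting that uses the smoothness of $K_\al$. Chaffee and Torres \cite{CT} apply the criterion after a smooth truncation of the kernel. The extrapolation arguments of \cite{COY,HL} take unweighted compactness as an input.

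The work closest to ours concerns linear fractional integrals. There one can truncate the kernel sharply and approximate by operators of finite rank; see Sawano and Shirai \cite{SS}, Arai and Nakai \cite{AN} and, most recently, Cao, Kong, Yang, Yuan and Zhu \cite[Lemma 2.3]{CKYYZ}. We borrow this outline. In \cite{CKYYZ} it takes three different operator estimates: a previously known $BMO$ bound, an estimate near the diagonal by a fractional integral of higher order, and an estimate far from the diagonal by a decomposition into annuli. Here Lemma~\ref{key} replaces all three.

\begin{theorem}\label{main1}
Let $0<\al<2n$, $1<p,q<\infty$ and $1\le r<\infty$ satisfy $\frac1r=\frac1p+\frac1q-\frac\al n$. If $K_\al$ satisfies \eqref{size} and $b\in CMO$, then $[T_\al,b]_1$ and $[T_\al,b]_2$ are jointly compact from $L^p\times L^q$ to $L^r$.
\end{theorem}

We state the two lemmas for $m\ge2$ variables, since we need $m=3$ here and $m=2$ in the next section. For $\vec x=(x_1,\dots,x_m)\in(\rn)^m$, a measurable function $a$ on $(\rn)^m$ and $1\le v<\infty$, put
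$$\rho(\vec x)=\sum_{j=2}^m|x_1-x_j|,\qquad
\|a\|_{*,v}=\sup_Q\Big(\frac1{|Q|^m}\int_{Q^m}|a|^v\Big)^{1/v}.$$

The proof of the first lemma combines three familiar devices. The kernel is decomposed into characteristic functions, as in Fefferman and de la Llave \cite{FL}. H\"older's inequality is applied on each cube, as in the dyadic treatment of commutators (see Cruz-Uribe \cite{CU}). The scales are then summed by Hedberg's method \cite{H}.

\begin{lemma}\label{key}
Let $\al>0$ and $1<u<p_1,\dots,p_m\le\infty$, with $\sum_j\frac1{p_j}=1+\frac\al n$. Then
$$\int_{(\rn)^m}\frac{|a(\vec x)|}{\rho(\vec x)^{(m-1)n-\al}}\prod_{j=1}^m|f_j(x_j)|\,d\vec x
\lesssim\|a\|_{*,u'}\prod_{j=1}^m\|f_j\|_{L^{p_j}}.$$
\end{lemma}

\begin{proof}
We may assume that $\|f_j\|_{L^{p_j}}=1$ for all $j$. Let $Q(w,t)$ be the cube with center $w$ and side $t$. If $t>4\rho(\vec x)$ and $w\in Q(x_1,t/2)$, then $\vec x\in Q(w,t)^m$. Integrating over these $w$ and $t$ gives
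$$\rho(\vec x)^{\al-(m-1)n}\lesssim\int_{\rn}\int_0^\infty t^{\al-mn}\chi_{Q(w,t)^m}(\vec x)\,\frac{dt}t\,dw.$$
By Tonelli's theorem and H\"older's inequality on $Q(w,t)^m$, the integral in the statement is therefore at most a constant times
$$\|a\|_{*,u'}\int_{\rn}\int_0^\infty t^\al\prod_{j=1}^m\Big(\frac1{t^n}\int_{Q(w,t)}|f_j|^u\Big)^{1/u}\frac{dt}t\,dw.$$
The $j$th factor is at most $M_uf_j(w)$, and by H\"older's inequality it is also at most $t^{-n/p_j}$. So the product is at most $\min(\Phi(w),t^{-n-\al})$, where $\Phi=\prod_jM_uf_j$. Splitting at the value of $t$ where the two bounds agree, we find
$$\int_0^\infty t^\al\min(\Phi(w),t^{-n-\al})\,\frac{dt}t=\Big(\frac1\al+\frac1n\Big)\Phi(w)^\theta,
\qquad\theta=\frac n{n+\al}.$$
Since $\sum_j\theta/p_j=1$, H\"older's inequality and Theorem~A give
\[\int_{\rn}\Phi^\theta\le\prod_{j=1}^m\|M_uf_j\|_{L^{p_j}}^\theta\lesssim1.\qedhere\]
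\end{proof}

Write $a_b(\vec x)=b(x_2)-b(x_1)$. Adding and subtracting $b_Q$, we see from Theorem~B that
\begin{equation}\label{jn}
\|a_b\|_{*,v}\lesssim\|b\|_{BMO}.
\end{equation}
Call a Borel function on $(\rn)^m$ \emph{elementary} if it is bounded and vanishes outside a compact subset of $\{\rho>0\}$.

\begin{lemma}\label{approx}
If $b\in CMO$ and $1\le v<\infty$, then $a_b$ is a limit of elementary functions in the norm $\|\cdot\|_{*,v}$.
\end{lemma}

\begin{proof}
By \eqref{jn} we may assume that $b\in C_c^\infty$. The function $a_b\chi_{\{1/N\le\rho\le N\}}$ is then elementary, because $a_b(\vec x)=0$ unless $x_1$ or $x_2$ lies in the support of $b$. On $\{\rho<1/N\}$ we have $|a_b|\le\|\nabla b\|_{L^\infty}/N$. If $Q^m$ meets $\{\rho>N\}$, then $|Q|\gtrsim N^n$, while the $L^v$ average of $a_b$ over $Q^m$ is at most $2|Q|^{-1/v}\|b\|_{L^v}$. Hence
$$\|a_b-a_b\chi_{\{1/N\le\rho\le N\}}\|_{*,v}\lesssim N^{-1}\|\nabla b\|_{L^\infty}+N^{-n/v}\|b\|_{L^v},$$
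which tends to $0$ as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
The hypotheses are unchanged when $(y,p)$ and $(z,q)$ are interchanged, so it is enough to treat $[T_\al,b]_1$. Fix $1<u<\min(r',p,q)$ and let $v=u'$. By duality and \eqref{size}, Lemma~\ref{key} with $(p_1,p_2,p_3)=(r',p,q)$ gives
\begin{equation}\label{bound}
\|U_{aK_\al}\|_{L^p\times L^q\to L^r}\lesssim\|a\|_{*,v},
\end{equation}
and the integrals converge absolutely almost everywhere when $\|a\|_{*,v}<\infty$. This applies to $a=1$ and to $a=a_b$, and $[T_\al,b]_1=U_{a_bK_\al}$. By \eqref{bound} and Lemma~\ref{approx}, it remains to show that $U_{aK_\al}$ is compact when $a$ is elementary.

In that case $aK_\al$ is bounded and supported in $Q^3$ for some cube $Q$. For every $L$ supported in $Q^3$, H\"older's inequality gives
$$\int_{\rn}|U_L(f,g)\,h|\le\|L\|_{L^v}\|h\|_{L^u(Q)}\|f\|_{L^u(Q)}\|g\|_{L^u(Q)},$$
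so that $\|U_L\|_{L^p\times L^q\to L^r}\le C_Q\|L\|_{L^v}$. Now $aK_\al$ is a limit in $L^v(Q^3)$ of step functions, that is, of finite sums $L=\sum_kc_k\chi_{E_k}(x)\chi_{F_k}(y)\chi_{G_k}(z)$. For such an $L$, the bounded operator $U_L$ takes its values in the span of the functions $\chi_{E_k}$, so it is compact. Thus $U_{aK_\al}$ is a norm limit of compact operators.
\end{proof}

\noindent{\bf Remark.} The boundedness of $[T_\al,b]_i$ for $b\in BMO$ has been proved along the way, by \eqref{jn} and \eqref{bound}. The argument also shows that the \emph{iterated commutator} $[[T_\al,b_1]_1,b_2]_2$ is compact when $b_1\in CMO$ and $b_2\in BMO$. Its kernel is $a_{b_1}\tilde aK_\al$, where $\tilde a=b_2(z)-b_2(x)$. Since $\|a\tilde a\|_{*,v}\lesssim\|a\|_{*,2v}\|b_2\|_{BMO}$, Lemma~\ref{approx} allows us to replace $a_{b_1}$ by an elementary $a$. Then $a\tilde aK_\al$ lies in $L^v$ and has compact support, which is all that the last step of the proof uses.

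\section{Separate compactness for commutators of the operators $BI_\al$}

The second family treated in \cite{BDMT} consists of the operators
$$BI_\al(f,g)(x)=\int_{\rn}\frac{f(x-y)g(x+y)}{|y|^{n-\al}}\,dy,$$
which go back to Grafakos \cite{G}; see also \cite{GK,KS}. As in \cite{BDMT}, we assume throughout this section that
$$0<\al<n,\qquad1<p,q,r<\infty,\qquad\frac1s:=\frac1p+\frac1q<1,\qquad\frac1r=\frac1s-\frac\al n.$$
We now take $m=2$, and for a function $a$ on $(\rn)^2$ we set
$$S_a(f,g)(x)=\int_{\rn}\frac{a(x,y)}{|x-y|^{n-\al}}f(y)g(2x-y)\,dy.$$
Then $[BI_\al,b]_1=S_{a_b}$. Since $[BI_\al,b]_2(f,g)=[BI_\al,b]_1(g,f)$, only the first commutator needs to be considered in the proofs. We begin with the counterpart of \eqref{bound}. In view of \eqref{jn} it contains the $BMO$ bound of \cite[Theorem 3.1]{BDMT}, which was obtained there from weighted inequalities.

\begin{theorem}\label{bdd}
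There is a $v<\infty$, depending only on the exponents, such that
$$\|S_a(f,g)\|_{L^r}\lesssim\|a\|_{*,v}\|f\|_{L^p}\|g\|_{L^q}.$$
\end{theorem}

\begin{proof}
Fix $1<u<\min(r',s)$ and let $v=u'p/s$. Let $\|h\|_{L^{r'}}=1$. The measure $d\mu=|h(x)||x-y|^{\al-n}\,dx\,dy$ is invariant under $(x,y)\mapsto(x,2x-y)$, so H\"older's inequality gives
$$\int_{\rn}|S_a(f,g)\,h|\le\Big(\int|a(x,y)|^{p/s}|f(y)|^{p/s}\,d\mu\Big)^{s/p}\Big(\int|g(y)|^{q/s}\,d\mu\Big)^{s/q}.$$
By Lemma~\ref{key} with $(p_1,p_2)=(r',s)$, the two factors are bounded by constant multiples of $\|a\|_{*,v}\|f\|_{L^p}$ and $\|g\|_{L^q}$, respectively.
\end{proof}

The next result is \cite[Theorem 3.2]{BDMT}.

\begin{theorem}\label{main2}
If $b\in CMO$, then $[BI_\al,b]_1$ and $[BI_\al,b]_2$ are separately compact from $L^p\times L^q$ to $L^r$.
\end{theorem}

\begin{proof}
By Theorem~\ref{bdd} and Lemma~\ref{approx}, it suffices to treat $S_a$ for an elementary $a$, supported in $Q^2$, say. Since $\frac1p+\frac1q<1$, H\"older's inequality gives
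$$|S_a(f,g)(x)|\le C_a\,\chi_Q(x)\|f\|_{L^p}\|g\|_{L^q}\qquad\text{for every }x.$$
In particular, $S_a(f,g)(x)$ is a bounded linear functional of each argument. Fix one argument and let the other run through a bounded sequence, which by reflexivity has a weakly convergent subsequence. Along this subsequence $S_a(f,g)$ converges at every point, and hence in $L^r$ by dominated convergence.
\end{proof}

Question 3.3 of \cite{BDMT} asks whether these commutators are jointly compact. The modulation symmetry that $BI_\al$ shares with the bilinear Hilbert transform rules this out.

\begin{proposition}\label{notjoint}
Let $b\in BMO$. If $[BI_\al,b]_1$ or $[BI_\al,b]_2$ is jointly compact from $L^p\times L^q$ to $L^r$, then $b$ is constant almost everywhere.
\end{proposition}

\begin{proof}
Suppose that $S=S_{a_b}$ is jointly compact. With $e_\xi(x)=e^{i\xi\cdot x}$ we have
$$S(e_\xi f,e_\xi g)=e_{2\xi}S(f,g).$$
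These functions all have the same $L^r$ norm, and they tend weakly to $0$ as $|\xi|\to\infty$ by the Riemann-Lebesgue lemma. As they lie in a compact set, $S(f,g)=0$ for all $f$ and $g$. Given cubes $E$ and $F$, let $f=\chi_F$ and let $g$ be the characteristic function of $\{2x-y:x\in E,\ y\in F\}$. Integrating $S(f,g)$ over $E$ gives
$$\int_E\int_F\frac{b(y)-b(x)}{|x-y|^{n-\al}}\,dy\,dx=0.$$
The integrand is locally integrable on $\R^{2n}$ and the cubes are arbitrary, so $b(y)=b(x)$ for almost every $(x,y)$.
\end{proof}

All of our estimates discard the cancellation of the kernel, and the factor $1/\al$ in the proof of Lemma~\ref{key} reflects this. The method therefore does not reach the case $\al=0$ of Calder\'on-Zygmund operators and the bilinear Hilbert transform.

\end{document}
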